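\documentclass{article}

\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}

\DeclareMathOperator\St{St}
\DeclareMathOperator\schur{M}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Ext{Ext}
\newcommand\e{{\mathrm e}}
\newcommand\F{\mathbb F}
\newcommand\Z{\mathbb Z}
\newcommand\Cyc{\mathrm C}
\newcommand\Ho{\mathrm H}
\newcommand\fa{\mathfrak a}
\newcommand\fb{\mathfrak b}
\newcommand\fg{\mathfrak g}
\newcommand\fm{\mathfrak m}
\newcommand\wt{\widetilde}
\newcommand\wh{\widehat}
\newcommand\ov{\overline}
\newcommand{\up}[2]{{^{#1}\!{#2}}}

\title{Schur multipliers of isotropic Steinberg groups \\ of rank two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute Schur multipliers of Steinberg groups for all Tits indices of relative rank $2$ over semilocal rings without residue field $\F_2$. Over arbitrary rings we show that these groups are centrally closed under a condition on units, and for Chevalley groups we compute the multiplier under an optimal condition of this kind. Without it the multiplier may be infinite even if all residue fields are large.
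\end{abstract}

\section{Introduction}

Let $G$ be an isotropic simple group scheme over a commutative ring $K$. If its relative root system $\Phi$ has rank at least $2$, then the root subgroups and the commutator formula define the Steinberg group $\St_G(K)$. A basic question about this group is to find its Schur multiplier $\schur(\St_G(K)) = \Ho_2(\St_G(K), \Z)$.

In rank at least $3$ the question was settled by Voronetsky \cite[theorems 1--3]{vor}, following the work of van der Kallen and Stein \cite{vdk-stein} on Chevalley groups. The multiplier is built from the factor-rings
\[
K_3 = K / \langle 3, p^3 - p \rangle, \qquad
K_{2\varepsilon} = K / \langle 2, (p^2 - p)(q^2 - q) \rangle .
\]
So it is finite for finitely generated $K$, and it vanishes if $K$ has no residue fields $\F_2$ and $\F_3$. The proofs rely on commutator identities for three linearly independent roots.

Less is known in rank $2$. Steinberg \cite{lectures} treated Chevalley groups over fields, Deodhar \cite{deodhar} treated isotropic groups over large fields, and the finite groups are covered by \cite{griess, steinberg}. Stein \cite{stein} gave sufficient conditions for Steinberg groups of Chevalley groups over rings to be centrally closed, and van der Kallen \cite{vdk} found the multiplier of $\mathrm{SL}_3(\Z)$. Wendt \cite{wendt} proved homotopy invariance for the homology of rank $2$ Steinberg groups over domains with many units.

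In this paper we study rank $2$ for all isotropic groups. Our main result (theorem \ref{semilocal}) is that for every Tits index of rank $2$ and every semilocal ring without residue field $\F_2$ the multiplier is the sum of the multipliers of the simply connected finite groups $G(K/\fm)$ with $|K/\fm| \leq 4$. Exactly five finite groups contribute.

Over general rings the answer depends on units. Let $\fa_n$ be the ideal generated by $u^n - 1$ for all $u \in K^*$. We show in theorem \ref{closed} that $\St_G(K)$ is centrally closed if $\fa_3 = K$ for $\Phi = \mathsf A_2$, if $\fa_2 = K$ for $\Phi = \mathsf B_2, \mathsf{BC}_2$, and if both equalities hold for $\Phi = \mathsf G_2$. For Chevalley groups of types $\mathsf B_2$ and $\mathsf G_2$ we compute the multiplier assuming only $\fa_1 = K$ (theorem \ref{split}). We also compute it for $\mathsf A_2$ over local rings with residue field $\F_2$ (theorem \ref{local}), so all perfect split Steinberg groups of rank $2$ over local rings are covered.

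Finally, theorem \ref{infinite} shows that the conditions for Chevalley groups are optimal: if one of them fails for a domain $K_0$, then the second homology over $K_0[t]$ is infinite. This happens for finitely generated rings with arbitrarily large residue fields, so no formula of the kind found in \cite{vor} holds for all rings in rank $2$. We do not determine the multiplier over the remaining semilocal rings with a residue field $\F_2$, and we consider only groups with a global isotropic pinning.

Choosing lifts of root elements by means of a torus goes back to Steinberg and Stein. We apply this idea to congruence subgroups and then use stable elements in the cohomology of finite groups. The infinite multipliers come from Soul\'e's fundamental domain \cite{soule}. Related constructions for Chevalley groups over polynomial rings appear in \cite{cesa-kelly, krstic-mccool, wendt}.

\section{Preliminaries}

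\subsection{Isotropic pinnings and Steinberg groups}

All rings are commutative and unital, $\up xy = xyx^{-1}$, and $[x, y] = xyx^{-1}y^{-1}$. The Steinberg group depends only on the adjoint quotient, so we take $G$ semisimple and simply connected. As in \cite{vor}, an \textit{isotropic pinning of rank $2$} is a split torus $T \cong \mathbb G_{\mathrm m}^2$ in the adjoint group with the following properties.
\begin{itemize}
\item Its non-zero weights on the Lie algebra $\fg$ form an irreducible root system $\Phi$ generating the character lattice.
\item For every $\alpha \in \Phi$, including long roots of $\mathsf{BC}_2$, there is a \textit{Weyl element} $n_\alpha \in G_\alpha(K)\, G_{-\alpha}(K)\, G_\alpha(K)$ normalizing $T$ and inducing the reflection $s_\alpha$.
\end{itemize}
Here $G_\alpha$ are the root subgroups; we often write $G_\alpha$ for $G_\alpha(K)$. We have $G_\alpha / G_{2\alpha} \cong \fg_\alpha$, where $G_{2\alpha} = 1$ for $2\alpha \notin \Phi$. If $K$ is connected semilocal and $G$ is simple of isotropic rank $2$, then a maximal split torus is such a pinning and comes from a Tits index, see \cite[\S 2]{vor-k1}.

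A subset $\Sigma \subseteq \Phi$ is \textit{unipotent} if it is cut out by a convex cone containing no line. Then $G_\Sigma = \langle G_\alpha \mid \alpha \in \Sigma \rangle$ is the product of its root subgroups in any order. The Steinberg group $\St = \St_G(K)$ is the colimit of the groups $G_\Sigma(K)$. The canonical map $\pi \colon \St \to G(K)$ is injective on each of them. For split $G$ we write $\St(\Phi, K)$.

Let $L$ be the centralizer of $T$ in $G$. For a positive system $\Phi^+$ put $U = G_{\Phi^+}$ and $P = LU$. For a simple root $\alpha$ let $P_\alpha = L_\alpha U_\alpha \geq P$ be the parabolic subgroup whose Levi factor $L_\alpha$ contains $L$ and $G_{\pm\alpha}$. We call a positive root \textit{inner} if it is not proportional to a simple one. Every root is inner in some positive system.

We realize $\mathsf B_2$ as $\mathsf C_2 \subseteq \mathsf{BC}_2$ and in both systems write
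\[
\mu = \e_1 - \e_2, \quad \mu' = \e_1 + \e_2, \quad \lambda = 2\e_1, \quad \lambda' = 2\e_2 .
\]
The roots $\pm\lambda, \pm\lambda'$ of these two systems are called \textit{special}. Every non-special root of $\Phi$ takes the value $1$ on some coroot.

\begin{lemma} \label{elim}
If $\gamma \in \Phi^+$ is inner, then $U$ is generated by the root subgroups $G_\beta \leq U$ with $\beta$ not proportional to $\gamma$.
\end{lemma}
\begin{proof}
Choose a simple root $\alpha$ with $(\alpha, \gamma) > 0$. Let $V_{<0}$, $V_{\leq 0}$, $V_{\geq 0}$ be the subgroups of $U_\alpha$ given by the corresponding signs of $(\beta, \alpha)$. The first two are normalized by $G_{-\alpha}$. Writing $n_{-\alpha} = yxy'$ with $x \in G_\alpha$ and $y, y' \in G_{-\alpha}$, we get $V_{\geq 0} = \up{yx}{V_{\leq 0}}$. Conjugating $U_\alpha = V_{\geq 0} V_{<0}$ by $y^{-1}$ gives $U_\alpha = \up x{V_{\leq 0}}\, V_{<0}$. So $U$ is generated by $G_\alpha$ and $V_{\leq 0}$.
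\end{proof}

Let $\wh L \leq \St$ consist of all $g$ such that $\pi(g) \in L(K)$ and $g$ acts on every root subgroup in the same way as $\pi(g)$. Put $\wh L_\alpha = \langle \wh L, G_\alpha, G_{-\alpha} \rangle$. For an ideal $I$ let $H_I \leq T(K)$ be generated by $\alpha^\vee(u)$ for $\alpha \in \Phi$ and units $u \equiv 1 \pmod I$. Put $H = H_K$.

\begin{lemma} \label{inner}
If $g \in \wh L_\alpha$ and $\pi(g) \in L(K) \cup L(K) n_\alpha$, then $g$ acts on all root subgroups as $\pi(g)$ does. Every element of $H_I$ acts on $\St$ as conjugation by an element of $\wh L$ with trivial image in $G(K/I)$.
\end{lemma}
\begin{proof}
The group $\wh L_\alpha$ acts through $\pi$ on the two unipotent subgroups given by the open half-planes bounded by $\mathbb R\alpha$. By lemma \ref{elim} an element $x \in G_{\pm\alpha}$ is a product of root elements from these subgroups lying in one positive system. So $\up gx$ lies in the group $G_\Sigma$ of a positive system, where $\pi$ is injective.

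For the second claim let $u \equiv 1 \pmod I$ be a unit. If $\alpha$ is primitive in $\Z\Phi$, choose $t \in T(K)$ trivial modulo $I$ with $\alpha(t) = u$ and apply it to the three factors of $n_\alpha$. For long roots of $\mathsf{BC}_2$ multiply the factors by the scalars $u, u^{-1}, u$; over $K[\sqrt u]$ this is the same operation. The resulting $n_\alpha(u) \in \St$ is such that $n_\alpha(u)\, n_\alpha^{-1}$ maps to $t\, s_\alpha(t)^{-1} = \alpha^\vee(u)$ in the adjoint group. Now apply the first claim.
\end{proof}

\subsection{Ideals generated by units}

Clearly $\fa_n \subseteq \fa_1$ and $2 \in \fa_3$. If $\fa_1 = K$, then $2$ is invertible modulo $\fa_2$, because $(u - 1)^2 \in \fa_2 + 2K$. We put
\[
J = \fa_3 \text{ for } \mathsf A_2, \qquad
J = \fa_2 \text{ for } \mathsf C_2, \mathsf{BC}_2, \qquad
J = \fa_2 \cap \fa_3 \text{ for } \mathsf G_2 .
\]

For non-proportional roots $\alpha, \gamma$ let $\chi$ be a primitive vector of the coroot lattice annihilated by $\alpha$, and put $n(\alpha, \gamma) = |\langle \gamma, \chi \rangle|$. This number is $3$ in $\mathsf A_2$, and it is $1$ or $2$ in $\mathsf C_2$ and $\mathsf{BC}_2$. In $\mathsf G_2$ it is $2$ for orthogonal roots, $3$ for two long roots, and $1$ otherwise. So always $J \subseteq \fa_{n(\alpha, \gamma)}$.

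Let $\fb_n$ be the ideal generated by $u^n - 1$ for the units $u \equiv 1 \pmod J$.

\begin{lemma} \label{ideals}
Suppose that $J = K$ or that $K$ is semilocal without residue field $\F_2$. Then $\fa_1 = K$, $\fa_n J + \fb_n = J$ for all $n = n(\alpha, \gamma)$, and for every root $\gamma$ the elements $\gamma(t) - 1$, $t \in H_J$, generate $J$. In the semilocal case $\fa_2$ and $\fa_3$ are the intersections of the maximal ideals with residue fields $\F_3$ and $\F_4$ respectively.
\end{lemma}
\begin{proof}
The case $J = K$ is clear. In the semilocal case units lift from any product of residue fields. Let $n \leq 3$ and localize at $\fm$. If $|K/\fm| \neq n + 1$, then $\fa_n$ becomes the unit ideal, and so does $\fb_n$ if $J \not\subseteq \fm$. If $|K/\fm| = n + 1$, then $n$ is invertible at $\fm$. The units congruent to $1$ modulo the Jacobson radical then show that $\fa_n$ and $\fb_n$ both become $\fm K_\fm$. The same units give $\fb_1 = J$. All claims follow, since the $\gamma(t) - 1$ generate $\fb_2$ for special $\gamma$ and $\fb_1$ otherwise.
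\end{proof}

\begin{lemma} \label{perfect}
Let $\fa_1 = K$. Then $\fg_\lambda = [\fg_\mu, \fg_{\mu'}] + \fa_2 \fg_\lambda$ in types $\mathsf C_2$ and $\mathsf{BC}_2$, and $\St$ is perfect in all types.
\end{lemma}
\begin{proof}
Factoring out $\fa_2$, we may assume for the first claim that $2 \in K^*$. An element $m \in \fg_\mu$ acts on the abelian group $\fg_{\lambda'} \oplus \fg_{\mu'} \oplus \fg_\lambda$ as $1 + \mathrm{ad}(m) + \frac12 \mathrm{ad}(m)^2$. So $\fg_{\lambda'} \oplus \fg_{\mu'} \oplus [\fg_\mu, \fg_{\mu'}]$ is invariant under $G_{\pm\mu}$, and hence under $n_\mu$, which maps $\fg_{\lambda'}$ onto $\fg_\lambda$. Perfectness follows, because commutators with $H$ give $\fa_2 \fg_\gamma$ for special $\gamma$ and all of $\fg_\gamma$ otherwise.
\end{proof}

\subsection{Central extensions}

Suppose that $\St$ is perfect and let $E \to \St$ be a central extension with kernel $A$. We denote preimages in $E$ by a tilde and the commutator of lifts of $x$ and $y$ by $\langle x, y \rangle$. Inner automorphisms of $\St$ lift canonically to $E$. So by lemma \ref{inner} the abelian group $H$ acts on $E$, trivially on $A$.

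Let $N$ be a $K$-module on which $H$ acts through a root $\gamma$. We constantly use two observations.
\begin{itemize}
\item[(a)] The $K$-modules $\Ext^i_{\Z H}(N, A)$ are annihilated by $\fa_2$ if $\gamma$ is special and by $\fa_1$ otherwise. Indeed, the actions of $t \in H$ through the two arguments coincide. In particular, if $\fa_1 = K$ and $\gamma$ is not special, then every extension of $H$-modules $\wt N \to N$ with kernel $A$ has a unique equivariant section, and its image is $[H, \wt N]$.
\item[(b)] If $\alpha$ is not proportional to $\gamma$, then every $H$-invariant bimultiplicative map $G_\alpha \times N \to A$ is trivial on $G_\alpha \times \fa_{n(\alpha, \gamma)} N$. To see this, apply the elements $\chi(u)$, which centralize $G_\alpha$.
\end{itemize}

\begin{lemma} \label{glue}
Let $\fa_1 = K$. If $\wt U \to U$ has an $H$-equivariant homomorphic section for one positive system, then $E$ splits.
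\end{lemma}
\begin{proof}
Weyl elements give such sections for all positive systems. For an indivisible root $\gamma$ let $\sigma_\gamma$ be the restriction to $G_\gamma$ of such a section for a system where $\gamma$ is inner. Two choices differ by an $H$-invariant homomorphism $G_\gamma \to A$, and we claim that it is trivial. By (a) we only have to check this on a special subgroup of $G_\gamma$, say $G_\lambda$. Both positive systems then contain $\mu$ and $\mu'$, so the sections agree on $[G_\mu, G_{\mu'}]$. They also agree on $\fa_2 \fg_\lambda$, and lemma \ref{perfect} applies.

For simple $\alpha$ any homomorphism $G_\alpha \to A$ extends to $U$ trivially on $U_\alpha$. So every section over $U$ can be corrected to agree with all $\sigma_\gamma$. The corrected sections define a homomorphism $\St \to E$.
\end{proof}

\subsection{Finite groups of Lie type}

Let $k$ be $\F_3$ or $\F_4$, and let $G$ be simply connected and absolutely simple over $k$ of $k$-rank at least $2$. Then $G(k)$ is perfect, and its Schur multiplier is trivial with the following exceptions \cite[\S 6.1]{gls}, \cite{griess, steinberg}.
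\begin{center}
\begin{tabular}{|c||c|c|c|c|c|}
\hline
$G(k)$ & $\mathrm{SL}_3(\F_4)$ & $\mathrm{SU}_4(\F_3)$ & $\mathrm{Spin}_7(\F_3)$ & $\mathsf G_2(\F_3)$ & $\mathsf G_2(\F_4)$ \\ \hline
$\schur(G(k))$ & $\Cyc_4 \times \Cyc_4$ & $\Cyc_3 \times \Cyc_3$ & $\Cyc_3$ & $\Cyc_3$ & $\Cyc_2$ \\ \hline
\end{tabular}
\end{center}
Also $\schur(\mathrm{SL}_3(\F_2)) = \Cyc_2$, and $\St(\Phi, k) = G(k)$ for split groups of rank $2$ over any finite field \cite{lectures}. We need Steinberg's restriction theorem \cite[theorem 43]{lectures} as well. It says that the simple modules with $q$-restricted highest weights of a simply connected group over $\F_q$, split or not, remain simple and pairwise non-isomorphic over the group of $\F_q$-points.

\begin{lemma} \label{stable}
Let $\Gamma$ be the point group of a reductive group over a finite field of characteristic $p$, let $B \leq Q \leq \Gamma$ be a Borel and a parabolic subgroup, and let $\xi \in \Ho^2(Q, A)$ be $p$-primary. Suppose that for every simple reflection $s$ one of the following holds: $\xi$ extends to $\langle Q, s \rangle$, or a representative of $s$ centralizes the Sylow $p$-subgroup of $B \cap \up sB$. Then $\xi$ extends to $\Gamma$.
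\end{lemma}
\begin{proof}
Transport $\xi|_B$ to all Borel subgroups by conjugation. By assumption the classes of two adjacent Borel subgroups agree on their intersection. The intersection of any two Borel subgroups lies in all members of a minimal gallery between them, so their classes also agree. Thus $\xi|_B$ is stable, and it is the restriction of a $p$-primary class of $\Gamma$ by \cite[III.10]{brown}. Restriction from $Q$ to $B$ is injective on $p$-primary classes.
\end{proof}

\section{Upper bounds on Schur multipliers}

\subsection{Lifting congruence subgroups}

For unipotent $\Sigma$ let $G_\Sigma(J)$ be the kernel of $G_\Sigma(K) \to G_\Sigma(K/J)$. Let $S_\Sigma = [H_J, \wt G_\Sigma]$ be the group generated by $\up tx\, x^{-1}$ for $t \in H_J$ and $x \in \wt G_\Sigma$.

\begin{prop} \label{lift}
Suppose that $J = K$ or that $K$ is semilocal without residue field $\F_2$. Then $S_\Sigma$ maps isomorphically onto $G_\Sigma(J)$ for every unipotent $\Sigma$.
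\end{prop}
\begin{proof}
Surjectivity follows from lemma \ref{ideals}, so it suffices to show that $S_{\Phi^+} \cap A = 1$ for all positive systems. List the positive roots as $\gamma_1, \gamma_2, \ldots$, first the inner ones and then the others, in each part by decreasing height. The groups $V_i = G_{\gamma_1} \cdots G_{\gamma_i}$ form a central series of $U$ with factors $\fg_{\gamma_i}$. We prove by induction that $S_i = [H_J, \wt V_i]$ is normal in $\wt U$ and meets $A$ trivially. We do this first for the inner roots of all positive systems and only then for the remaining roots.

Put $\gamma = \gamma_i$ and work in $\wt U / S_{i-1}$, a central extension of $U / V_{i-1}(J)$ by $A$. Note that $H_J$ acts trivially on $\wt V_{i-1} / S_{i-1}$. The subgroup $V_i(J) / V_{i-1}(J) \cong J\fg_\gamma$ is central in $U / V_{i-1}(J)$. So commutators of lifts give an $H$-invariant bimultiplicative map
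\[
\omega \colon U \times J\fg_\gamma \to A .
\]
For $t \in H_J$ and $z \in \wt V_i / S_{i-1}$ the element $c(t, z) = \up tz\, z^{-1}$ lies over $(\gamma(t) - 1) \bar z \in J\fg_\gamma$, where $\bar z$ is the image of $z$ in $\fg_\gamma$.

\textit{Step 1: $\omega(G_\alpha, J\fg_\gamma) = 1$ if $\alpha \in \Phi^+$ is not proportional to $\gamma$.} Let $n = n(\alpha, \gamma)$. By (b) the map $\omega(G_\alpha, -)$ is trivial on $\fa_n J \fg_\gamma$. Take a unit $u \equiv 1 \pmod J$ and $t = \chi(u)^{\pm 1} \in H_J$ with $\alpha(t) = 1$, $\gamma(t) = u^n$. For $x \in \wt G_\alpha$ the commutator $[x, z]$ lies in $\wt V_{i-1} / S_{i-1}$, so it is fixed by $t$. It also commutes with $c = c(t, z)$, since $\omega(-, c)$ is trivial on commutators. Hence
\[
[x, z] = [x, \up tz] = [x, cz] = [x, c]\, [x, z] .
\]
So $\omega(G_\alpha, -)$ is trivial on $\fb_n \fg_\gamma$, and we conclude by lemma \ref{ideals}.

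\textit{Step 2: $\gamma$ is inner.} By step 1 and lemma \ref{elim} the map $\omega$ is trivial. So all $c(t, z)$ are central and $S_i$ is normal. Moreover, $c(t, -)$ is a homomorphism on $\fg_\gamma$, and $c(tt', z) = c(t, \up{t'}z)\, c(t', z)$. Let $\mathcal I$ be the augmentation ideal of $\Z H_J$. We obtain an $H$-equivariant epimorphism
\[
\theta \colon \mathcal I \otimes_{\Z H_J} \fg_\gamma \to S_i / S_{i-1}, \qquad (t - 1) \otimes \bar z \mapsto c(t, z) .
\]
Its image meets $A$ in $\theta(C)$, where $C = \Ho_1(H_J, \fg_\gamma)$ is the kernel of $\mathcal I \otimes \fg_\gamma \to \fg_\gamma$. This is a $K$-module on which $H$ acts through $\gamma$. By (a) we have $\theta(C) = 1$, unless $\gamma$ is special and $J \neq K$.

\textit{Step 3: the exception.} Now $K$ is semilocal, $J = \fa_2$, and we may assume that $\gamma = \lambda$. This is the highest root, so $i = 1$. By (a) we have $\theta(JC) = 1$.

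An element $t = \lambda'^\vee(u)$ centralizes $G_\lambda$, so it acts on $\wt G_\lambda$ by a homomorphism $\varphi \colon G_\lambda \to A$. Since $\varphi$ is $H$-invariant, it kills $J\fg_\lambda$. The Weyl element $n_{\lambda'}$ also centralizes $G_\lambda$, so its action on $\wt G_\lambda$ commutes with that of $t$. But it inverts $t$, so $\varphi$ kills $2\fg_\lambda$. Therefore $\varphi$ is trivial.

As $n(\lambda, \mu) = n(\lambda, \mu') = 1$, the group $\wt G_\lambda$ commutes with $\wt G_\mu$ and $\wt G_{\mu'}$ by (b). So $y(m, m') = \langle m, m' \rangle$ is a biadditive map $\fg_\mu \times \fg_{\mu'} \to \wt G_\lambda$. The previous paragraph gives $y(u^{-1} m, u m') = y(m, m')$ for all units $u$. Every element of $K$ is a sum of two units, so we get an $H$-equivariant homomorphism
\[
y \colon N = \fg_\mu \otimes_K \fg_{\mu'} \to \wt G_\lambda
\]
lifting the Lie bracket $N \to \fg_\lambda$. Let $N_0$ be the kernel of the bracket. Then $y(N_0) \leq A$, so $y(JN_0) = 1$ by (a). By lemma \ref{perfect} the bracket is a split epimorphism at every maximal ideal containing $J$, so $N_0 \cap JN = JN_0$.

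By the same lemma and Nakayama's lemma, some $r \equiv 1 \pmod J$ multiplies $\fg_\lambda$ into the image of $N$. Take $\zeta = \sum_j (t_j - 1) \otimes z_j \in C$ and lift each $r z_j$ to $m_j \in N$. Then
\[
\theta(\zeta) = \theta(r\zeta) = y\Bigl( \sum_j (\lambda(t_j) - 1) m_j \Bigr) = 1,
\]
because the argument of $y$ lies in $N_0 \cap JN$.

\textit{Step 4: $\gamma \in \{\alpha, 2\alpha\}$ for a simple root $\alpha$.} The root $\alpha$ is inner in another positive system. So we already know that the normal subgroup $S_\alpha = [H_J, \wt G_\alpha]$ of $\wt G_\alpha$ maps isomorphically onto $G_\alpha(J)$. Define $S_\gamma$ and $S_{2\gamma}$ in the same way, with $S_{2\gamma} = 1$ for $2\gamma \notin \Phi$. Then $[\wt G_\alpha, S_\gamma] \leq S_{2\gamma} \leq S_{i-1}$. Together with step 1 this shows that $\omega$ is trivial, so $S_i = S_\gamma S_{i-1}$ is normal. It meets $A$ trivially because $S_\gamma \cap \wt V_{i-1} = S_{2\gamma}$.
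\end{proof}

\subsection{Passing to residue fields}

In this subsection $K$ is semilocal without residue field $\F_2$, the pinning comes from an irreducible Tits index, and $A = \mathbb Q / \Z$. The ring $K/J$ is a finite product of fields $\F_3$ and $\F_4$. Let $\rho \colon \St \to G(K/J)$ be the canonical map.

By proposition \ref{lift} the groups $\ov G_\Sigma = \wt G_\Sigma / S_\Sigma$ are central extensions of $G_\Sigma(K/J)$ by $A$, compatible with inclusions. For a factor $k = K/\fm$ of $K/J$ let $\ov G_\Sigma(k)$ be the preimage of $G_\Sigma(k)$. The group $\wh L$ commutes with $H$ in its action on $E$, so it acts on all $\ov G_\Sigma(k)$. The group $\wh L_\alpha$ acts on $\ov U_\alpha(k)$, because $S_\Sigma$ is normal in $\wt G_\Sigma$ for both positive systems containing $U_\alpha$.

\begin{lemma} \label{commute}
The groups $\ov U(k)$ and $\ov U(k')$ commute for distinct factors $k$ and $k'$.
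\end{lemma}
\begin{proof}
Their commutator is a bimultiplicative map to $A$, and $H$ acts on the two factors independently. So the map factors through the $H$-coinvariants of the abelianizations, which are generated by special root subgroups. Two equal or orthogonal special roots lie in a positive system where the first one is the highest root. There its root subgroup over $k$ is generated by commutators by lemma \ref{perfect}.
\end{proof}

\begin{lemma} \label{action}
The maps $\wh L \to L(k)$ and $\wh L_\alpha \to L_\alpha(k)$ are surjective. The above actions factor through them.
\end{lemma}
\begin{proof}
Let $g \in \wh L_\alpha$ have image in $L(k)$. Over every residue field we have the Gauss decomposition $L_\alpha = G_\alpha G_{-\alpha} L G_\alpha$ \cite[XXVI, 5.2]{sga3}. So there is $x \in G_\alpha(\fm)$ such that $\pi(xg)$ lies in the open cell $G_{-\alpha} L G_\alpha$ modulo every maximal ideal, and hence over $K$. By lemma \ref{inner},
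\begin{equation} \label{gauss}
g = x^{-1} y\, l\, x' \quad \text{with } x, x' \in G_\alpha(\fm),\ y \in G_{-\alpha}(\fm),\ l \in \wh L .
\end{equation}

Suppose that $g$ maps to $1 \in G(k)$. The factors $x, y, x'$ act trivially on $\ov U_\alpha(k)$ by lemma \ref{commute}. The element $l$ acts on the groups $\ov G_\Sigma(k)$ by compatible homomorphisms $G_\Sigma(k) \to A$. They form a homomorphism on the perfect group $\St_G(k)$, so they are trivial. This proves the second claim.

For surjectivity choose a Borel subgroup in $P(k)$, and let $\alpha, \beta$ be the simple roots of $\Phi$. Each node $i$ of the Dynkin diagram over $k$ has type $\alpha$, $\beta$, or $0$ according to its restriction to $T$. Let $X_i$ be generated by its two opposite root subgroups. Since $G$ is simply connected, $L(k)$ is generated by the groups $X_i \cap L(k)$. The diagram is connected, so each node $i$ lies in a component of the diagram of $L_\alpha$ or $L_\beta$, say of $L_\alpha$, containing a node of non-zero type.

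In an isotropic $k$-simple group, the unipotent radicals of two opposite proper parabolic subgroups generate a subgroup containing all root subgroups \cite[6.2(v)]{borel-tits}. Hence $X_i \leq \langle G_\alpha(k), G_{-\alpha}(k) \rangle$, and $X_i \cap L(k)$ lifts to $\wh L$ by \eqref{gauss}. Finally, $L_\alpha(k)$ is generated by $L(k)$ and $G_{\pm\alpha}(k)$.
\end{proof}

Let $p$ be the characteristic of $k$. For simple $\alpha$ let $\eta_\alpha \in \Ho^2(L(k) \ltimes G_\alpha(k), A)$ be the class of $L(k) \ltimes \ov G_\alpha(k)$. It vanishes on $L(k)$, so it is $p$-primary.

\begin{lemma} \label{levi}
The class $\eta_\alpha$ extends to $L_\alpha(k)$.
\end{lemma}
\begin{proof}
We use the tables of \cite{tits}. Call the index \textit{orthogonal} if $\Phi = \mathsf C_2$ and $\fg_\lambda$ has rank $1$. These are $\mathsf B_{n,2}$ and $\mathsf D^{(1)}_{n,2}$, including $\up2{\mathsf A^{(1)}_{3,2}}$ and, by triality, $\mathsf D^{(2)}_{4,2}$.

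\textit{Case 1: the nodes of type $\alpha$ are isolated in the absolute diagram of $L_\alpha$.} The corresponding groups $X_i$ commute with all other root subgroups of $L_\alpha(k)$, so lemma \ref{stable} applies. This covers long roots for orthogonal indices and for $\Phi = \mathsf G_2$. It also covers short roots for orthogonal indices with $\mathrm{rk}\, \fg_\alpha \leq 2$, and for $\Phi = \mathsf G_2$ with absolute type $\mathsf G_2$ or $\mathsf D_4$.

\textit{Case 2: $\Phi = \mathsf A_2$, or $\alpha$ is short and the index is one of the remaining orthogonal or $\mathsf G_2$ ones.} It suffices to show that $\ov G_\alpha(k)$ is abelian. Indeed, it then has a unique $H$-equivariant section by (a). This section is $L(k)$-equivariant, so $\eta_\alpha = 0$.

In $\mathsf A_2$ the group $G_\alpha(k)$ is both the center and the commutator subgroup of a unipotent subgroup, which gives the claim. In the other cases the commutator is an $L(k)$-invariant alternating $\F_p$-bilinear form on $\fg_\alpha \otimes k$.

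For an orthogonal index $k = \F_3$, and the module is the vector representation of a spin group of dimension at least $3$. It is absolutely simple by the restriction theorem, so all invariant forms are symmetric. For $\up1{\mathsf E^{16}_{6,2}}$, $\up2{\mathsf E^{16''}_{6,2}}$, and $\mathsf E^{78}_{8,2}$ the module is minuscule, of dimension $9$ for $\mathsf A_2 \times \mathsf A_2$ or $27$ for $\mathsf E_6$, and it is not self-dual. Let $\varpi$ be its highest weight. After extending scalars from $\F_p$ to $\bar k$ it becomes the sum of the simple modules with restricted highest weights $p^j \varpi$, $p^j < |k|$. No two of them, equal or not, are dual, so there are no non-zero invariant forms.

\textit{Case 3: $\Phi$ is $\mathsf C_2$ or $\mathsf{BC}_2$ and the index is not orthogonal.} Here $k = \F_3$. Let $R \leq G(k)$ be the unipotent subgroup with the roots having positive first coordinate, and let $\ov R$ be its extension. By lemma \ref{perfect} we have $[R, R] = G_\lambda(k)$. Put $W = R / G_\lambda(k)$. The element $z = \lambda^\vee(-1)$ acts as $-1$ on $W$ and trivially on $G_\lambda(k)$. So the commutator pairing $W \times G_\lambda(k) \to A$ is trivial, and $\ov G_\lambda(k)$ is central in $\ov R$.

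Let $X \leq G(k)$ be generated by the root subgroups on the line $\mathbb R\e_2$. It is the point group of a simple factor of a Levi subgroup, as in the following table, where $V$ is the natural module.
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
index & type of $X$ & $W \otimes \bar k$ & $\mathrm{rk}\, \fg_\lambda$ \\ \hline \hline
$\up2{\mathsf A^{(d)}_{n,2}}$, $n \geq 4$ & $\mathsf A_{n-2d}$, $n - 2d \geq 2$ & $V^d \oplus (V^*)^d$ & $d^2$ \\ \hline
$\mathsf C^{(d)}_{n,2}$, $d \geq 2$ & $\mathsf C_{n-d}$, $n - d \geq 2$ & $V^d$ & $d(d+1)/2$ \\ \hline
$\mathsf D^{(d)}_{n,2}$, $d \geq 2$, $n \geq 5$ & $\mathsf D_{n-d}$, $n - d \geq 3$ & $V^d$ & $d(d-1)/2$ \\ \hline
$\up2{\mathsf E^{16'}_{6,2}}$, $\mathsf E^{31}_{7,2}$, $\mathsf E^{66}_{8,2}$ & $\mathsf A_5$, $\mathsf D_6$, $\mathsf E_7$ & minuscule & $1$ \\ \hline
\end{tabular}
\end{center}
The group $X$ is perfect and centralizes $G_\lambda(k)$, so it acts trivially on $\ov G_\lambda(k)$. Hence $[\ov R, \ov R]$ is a quotient of the coinvariants $(\Lambda^2 W)_X$. By the restriction theorem and Schur's lemma their dimension is at most the number in the last column.

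So $[\ov R, \ov R]$ is an $L(k)$-invariant complement to $A$ in $\ov G_\lambda(k)$. The quotient $\ov R / [\ov R, \ov R]$ is an abelian extension of $W$, and it has a unique $z$-equivariant section. Thus $\ov R \to R$ has an $L(k)$-equivariant section. Every root subgroup is conjugate into $R$ by Weyl elements, so $\eta_\alpha = 0$.
\end{proof}

Let $\xi_k(E) \in \Ho^2(P(k), A)$ be the class of $L(k) \ltimes \ov U(k)$. It is $p$-primary and additive in $E$. Suppose that $E$ is pulled back from a class $e \in \Ho^2(G(k), A)$. By lemma \ref{inner} the group $H_J$ acts trivially on this extension of $G(k)$, so $\ov U(k)$ is its restriction to $U(k)$. Therefore
\begin{equation} \label{pull}
\xi_k(\rho^* e) = e|_{P(k)} - \inf(e|_{L(k)}), \qquad \xi_{k'}(\rho^* e) = 0 \ \text{ for } k' \neq k,
\end{equation}
where $\inf$ denotes inflation.

\begin{prop} \label{onto}
The map $\rho^* \colon \Ho^2(G(K/J), A) \to \Ho^2(\St, A)$ is surjective.
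\end{prop}
\begin{proof}
Take an extension $E$, a factor $k$, and a simple root $\alpha$. Multiplication presents $L(k) \ltimes \ov U(k)$ as the quotient of $(L(k) \ltimes \ov G_\alpha(k)) \ltimes \ov U_\alpha(k)$ by the antidiagonal copy of $A$. In other words,
\[
\xi_k(E) = \bigl[ L_\alpha(k) \ltimes \ov U_\alpha(k) \bigr]\big|_{P(k)} + \inf(\eta_\alpha) .
\]
By lemma \ref{levi} this class extends to $P_\alpha(k)$. Every simple reflection of $G(k)$ lies in one of the two groups $P_\alpha(k)$. So by lemma \ref{stable} we have $\xi_k(E) = e_k|_{P(k)}$ for some $e_k \in \Ho^2(G(k), A)$, and then $e_k|_{L(k)} = 0$.

Subtracting $\sum_k \rho^* e_k$ from $E$ and using \eqref{pull}, we may assume that all $\xi_k(E)$ vanish. Then every $\ov U(k)$ has an $L(k)$-equivariant section. By lemma \ref{commute} these sections combine to an $H$-equivariant section of $\ov U$, which pulls back to one of $\wt U$. So $E$ splits by lemma \ref{glue}.
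\end{proof}

\subsection{Split groups}

Now $G$ is split, $K$ is arbitrary, and $A$ is written additively where convenient.

\begin{prop} \label{b2}
If $\fa_1 = K$, then $\St(\mathsf C_2, K)$ is centrally closed.
\end{prop}
\begin{proof}
Write $v_0, v_1, v_2$ for $x_{\lambda'}, x_{\mu'}, x_\lambda$. With suitable signs $x_\mu(t)$ acts on the abelian group $U_\mu$ by
\begin{equation} \label{pascal}
v_i(r) \mapsto \sum_{j \geq i} \binom ji v_j(t^{j-i} r) .
\end{equation}
The commutator of lifts is an invariant alternating form on $U_\mu$ with components $\omega_{ij}(r, s) = \langle v_i(r), v_j(s) \rangle$. By (b) we have $\omega_{01} = \omega_{12} = 0$ and $\omega_{02}(K, \fa_2) = 0$. Invariance applied to $v_0(r), v_2(s)$ gives $\omega_{22} = 0$, and then $\omega_{00} = 0$ by conjugacy. Applied to $v_0(1), v_1(s)$, it gives $\omega_{11}(t, s) = -2\omega_{02}(1, ts)$. So $\omega_{11}$ is both symmetric and alternating, and $2\omega_{11} = 0$. Applied to $v_0(r), v_1(s)$ with $t = 1$, it now gives $4\omega_{02} = 0$. As $2$ is invertible modulo $\fa_2$, we get $\omega_{02} = \omega_{11} = 0$. Thus $\wt U_\mu$ is abelian, and $\wt G_\lambda$ is central in $\wt U$ by (b).

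The map $y(r, s) = \langle x_\mu(r), x_{\mu'}(s) \rangle$ is biadditive and lifts $x_\lambda(2rs)$. The group $\wt G_\mu$ is abelian, being conjugate to $\wt G_{\mu'}$. Conjugating it by $x_{\lambda'}(t)$ gives $y(r, ts) = y(s, tr)$. So $y(r, s) = Y(rs)$ for an $H$-equivariant homomorphism $Y \colon K \to \wt G_\lambda$ lifting multiplication by $2$.

By (a) the number $2$ is invertible on $\Ext^1_{\Z H}(G_\lambda, A)$ and on $\Hom_{\Z H}(G_\lambda, A)$. Hence $\wt G_\lambda$ has an equivariant section $\sigma$, and we can choose it with $\sigma(2r) = Y(r)$. Modulo its image $\wt G_{\mu'}$ is central, and it has an equivariant section by (a). Factoring out this section too, we get a central extension of $G_\mu \times G_{\lambda'}$. The preimages of the two factors commute by (b). They have equivariant sections, since $\mu$ and $\lambda'$ are conjugate to $\mu'$ and $\lambda$. Now apply lemma \ref{glue}.
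\end{proof}

Let $K_4 = K / \langle 2, p^4 - p \rangle$, and let $B_4 \subseteq K_4$ be its subring of idempotents.

\begin{prop} \label{g2}
Let $\fa_1 = K$, and let $\alpha$ and $\beta$ be the short and the long simple root of $\mathsf G_2$. The multiplier of $\St(\mathsf G_2, K)$ is generated by the images of the homomorphisms
\[
F(r) = \langle x_\alpha(1), x_{3\alpha + 2\beta}(r) \rangle, \qquad
D(r) = \langle x_{2\alpha + \beta}(r), x_{2\alpha + \beta}(1) \rangle .
\]
They factor through $K_3$ and $K_4 / B_4$ respectively.
\end{prop}
\begin{proof}
Let $E$ be the universal central extension. Write $v_i = x_{i\alpha + \beta}$ for $0 \leq i \leq 3$, $z = x_{3\alpha + 2\beta}$, and $Z = z(K)$. Choose signs so that $x_\alpha(t)$ acts on $W = U_\alpha / Z$ by \eqref{pascal} and $[v_0(r), v_3(s)] = z(rs)$. Then $[v_1(r), v_2(s)] = z(-3rs)$.

The lifts of $v_0(r)$ commute with those of $v_1(K)$ and $v_2(K)$ by (b), so $\langle v_0(r), z(3s) \rangle = 0$. Also $\langle v_0(r), z(2s) \rangle = 0$ by (b), since $2 \in \fa_3$. So lifts of long root elements at the angle $\pi/3$ commute. Together with (b) this shows that $\wt Z$ is central in $\wt U_\alpha$, as $U_\alpha$ is generated by the $v_i$. Let $\sigma$ be the $H$-equivariant section of $\wt Z$.

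Define an $H$-invariant alternating form $\omega \colon W \times W \to A$ by $\langle w, w' \rangle = \omega(w, w')\, \sigma([w, w'])$. Its components satisfy $\omega_{00} = \omega_{33} = 0$, and by (b) also $\omega_{01} = \omega_{12} = \omega_{23} = 0$. Put $d = \omega_{03}$ and $f(t, s) = \langle x_\alpha(t), z(s) \rangle$. By (b) we have $2d = 0$ and $f(K, \fa_2) = 0$. Conjugation by $x = x_\alpha(t)$ gives
\[
\omega(xw, xw') = \omega(w, w') + f(t, [w, w']) .
\]

For $v_0(r), v_3(s)$ this reads $\omega_{13}(tr, s) = f(t, rs)$, so $\omega_{13}(r, s) = f(r, s) = F(rs)$. For $v_0(r), v_2(s)$ it reads
\[
d(r, ts) + 3F(t^2 rs) + \omega_{22}(t^2 r, s) = 0 .
\]
Put $t = 1$ and use that $\omega_{22}$ is alternating. We get $12F = 0$, so $3F = 0$, because $2$ is invertible modulo $\fa_2$. It follows that $d = \omega_{22}$ and $d(t^2 r, s) = d(r, ts)$.

By conjugacy $3\omega_{02} = 0$ and $2\omega_{11} = 0$. So the $3$-primary part of the identity for $v_0(r), v_1(s)$ is $\omega_{02}(r, 2ts) = F(t^3 rs)$. The left hand side depends only on $r$ and $ts$, so $F(t^3 rs) = F(trs)$, and $F$ factors through $K_3$.

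Next, $d(r, s) = D(s^2 r)$, and this form is alternating and symmetric. Hence $D(s^2) = D(s)$, $D(r^3) = 0$, and
\[
D(s^4 r) = d(r, s^2) = d(s^2, r) = D(r^2 s^2) = D(rs) .
\]
So $D$ factors through $K_4 / B_4$.

Finally, factor $E$ by the images of $F$ and $D$, and repeat the proof of proposition \ref{lift} with $J$ replaced by $K$. The only place that needs more than $\fa_1 = K$ is step 1 for pairs of roots with $n > 1$. For orthogonal roots the pairing there is conjugate to $f$. For long roots it is trivial or conjugate to $d$. So it vanishes, and the factor-extension splits. Since $E$ is perfect, $F$ and $D$ generate $A$.
\end{proof}

The group $\St(\mathsf A_2, K)$ is perfect for every $K$. In its universal central extension put $y(a, b) = \langle x_{12}(a), x_{23}(b) \rangle$.

\begin{prop} \label{a2}
Let $(K, \fm)$ be local with residue field $\F_2$. Then $c = \langle x_{12}(1), x_{13}(1) \rangle$ has order at most $2$, and $\delta(a) = y(a, 1)\, y(1, a)^{-1}$ induces an epimorphism
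\[
\fm / (\fm^2 + 2K) \to \schur(\St(\mathsf A_2, K)) / \langle c \rangle .
\]
\end{prop}
\begin{proof}
Here $\fa_3 = \fm$. Each root subgroup is both the center and the commutator subgroup of a unipotent subgroup, so its preimage is abelian. Conjugating $\langle x_{12}(a), x_{12}(b) \rangle = 0$ by $x_{23}(t)$ gives $\langle x_{12}(a), x_{13}(bt) \rangle = \langle x_{12}(b), x_{13}(at) \rangle$. Together with (b) this shows that $\langle x_{12}(a), x_{13}(b) \rangle = c^{ab}$, where the exponent is taken in $\F_2$. Similarly $\langle x_{13}(a), x_{23}(b) \rangle = c'^{\,ab}$ for some $c'$. Expanding commutators, we get
\[
y(a + a', b) = y(a, b)\, y(a', b)\, c^{aa'b}, \qquad
y(a, b + b') = y(a, b)\, y(a, b')\, c'^{\,abb'} .
\]
In particular, $y(-1, -1) = y(1, 1)\, c c'$.

Let $w = x_{13}(1)\, x_{31}(-1)\, x_{13}(1)$, $x = y(1, 1)$, and $x' = \up wx$. Then $x x' x$ lifts $w$ and conjugates $x$ to $x'$, that is, $x x' x = x' x x'$. So $w^2$ centralizes $x$. But $w^2$ acts as $\mathrm{diag}(-1, 1, -1)$, so $y(1, 1) = y(-1, -1)$ and $c = c'$.

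Modulo $c$ the map $y$ is a homomorphism on $K \otimes_\Z K$. It sends the kernel $I$ of the multiplication map to $A / \langle c \rangle$. The group $H$ acts on $K \otimes K$ through multiplication by $u^2 \otimes u^{-1}$ and $u^{-1} \otimes u^2$, and these generate $u^3 \otimes 1$ and $1 \otimes u^3$. So $y$ kills $(\fm \otimes K + K \otimes \fm) I$. The quotient of $I$ by this ideal is $\Omega^1_{K/\Z} \otimes_K \F_2 \cong \fm / (\fm^2 + 2K)$, and it consists of the classes of $a \otimes 1 - 1 \otimes a$.

Modulo $c$ and the image of $\delta$, the element $\langle x_{ij}(a), x_{jk}(b) \rangle$ therefore depends only on $ab$. By Weyl conjugacy this holds for all triples of indices. These lifts of $x_{ik}(ab)$ satisfy the Steinberg relations, so the factor-extension splits and its kernel is trivial.
\end{proof}

\section{Computation of Schur multipliers}

\subsection{Isotropic groups}

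\begin{theorem} \label{closed}
Let $K$ be a commutative ring, and let $G$ have an isotropic pinning of rank $2$ over $K$. Suppose that
\begin{itemize}
\item $\fa_3 = K$ if $\Phi = \mathsf A_2$;
\item $\fa_2 = K$ if $\Phi = \mathsf B_2$ or $\mathsf{BC}_2$;
\item $\fa_2 = \fa_3 = K$ if $\Phi = \mathsf G_2$.
\end{itemize}
Then $\St_G(K)$ is centrally closed. In particular, this holds if $6 \in K^*$ or if $K$ contains a field with more than $4$ elements.
\end{theorem}
\begin{proof}
The assumption means that $J = K$. The group is perfect by lemma \ref{perfect}. In any central extension the subgroups $S_\Sigma$ from proposition \ref{lift} are compatible lifts of all $G_\Sigma(K)$, so they define a section.
\end{proof}

\begin{theorem} \label{semilocal}
Let $K$ be a semilocal commutative ring without residue field $\F_2$. Let $G$ be a simply connected group scheme over $K$ with an isotropic pinning coming from an irreducible Tits index of rank $2$. Then the reduction maps induce an isomorphism
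\[
\schur(\St_G(K)) \cong \bigoplus_{|K/\fm| \leq 4} \schur(G(K/\fm)) .
\]
The only non-zero summands are the following.
\begin{center}
\begin{tabular}{|c||c|c|c|c|c|}
\hline
Tits index & $\up1{\mathsf A^{(1)}_{2,2}}$ & $\up2{\mathsf A^{(1)}_{3,2}}$ & $\mathsf B_{3,2}$ & $\mathsf G^0_{2,2}$ & $\mathsf G^0_{2,2}$ \\ \hline
$K/\fm$ & $\F_4$ & $\F_3$, non-split fiber & $\F_3$ & $\F_3$ & $\F_4$ \\ \hline
summand & $\Cyc_4 \times \Cyc_4$ & $\Cyc_3 \times \Cyc_3$ & $\Cyc_3$ & $\Cyc_3$ & $\Cyc_2$ \\ \hline
\end{tabular}
\end{center}
\end{theorem}
\begin{proof}
The table follows from the list of multipliers of finite groups. Every field in it is a factor of $K/J$, so the right hand side is $\schur(G(K/J))$. By duality it suffices to show that the surjection $\rho^*$ from proposition \ref{onto} is injective.

Suppose that $\sum_k \rho^* e_k = 0$ with $e_k \in \Ho^2(G(k), \mathbb Q/\Z)$. By \eqref{pull} every $e_k|_{P(k)}$ is inflated from $L(k)$. If $e_k \neq 0$, then we are in one of the five listed cases, and $e_k$ is $p$-primary. The Sylow $p$-subgroup of $L(k)$ has order $3$ for $\mathsf B_{3,2}$ and is trivial in the other cases. Being cyclic, it has trivial $\Ho^2(-, \mathbb Q/\Z)$. So $e_k$ vanishes on $L(k)$ and on $P(k)$. But $P(k)$ contains a Sylow $p$-subgroup of $G(k)$, so $e_k = 0$.
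\end{proof}

\subsection{Chevalley groups}

\begin{theorem} \label{split}
Let $K$ be a commutative ring in which the elements $u - 1$, $u \in K^*$, generate the unit ideal. Then $\St(\mathsf B_2, K)$ is centrally closed and
\[
\schur(\St(\mathsf G_2, K)) \cong K_3 \times (K_4 / B_4) .
\]
\end{theorem}
\begin{proof}
By propositions \ref{b2} and \ref{g2} it remains to show that $F$ and $D$ are injective on $K_3$ and $K_4 / B_4$; their images have coprime exponents. These maps are functorial in $K$. They are injective for $K = \F_3$ and $K = \F_4$, since the multipliers $\Cyc_3$ and $\Cyc_2$ are generated by their images.

The rings $K_3$ and $K_4$ are reduced. As $K$ has no residue field $\F_2$, all their residue fields are $\F_3$ and $\F_4$ respectively. So $F(r) = 0$ implies $r = 0$ in $K_3$, and $D(r) = 0$ implies $r^2 = r$ in $K_4$.
\end{proof}

\begin{theorem} \label{local}
Let $(K, \fm)$ be a commutative local ring with residue field $\F_2$. Then
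\[
\schur(\St(\mathsf A_2, K)) \cong K_{2\varepsilon} = K / (2K + \fm^2) .
\]
\end{theorem}
\begin{proof}
By proposition \ref{a2} for $\F_2$, the element $c$ maps to the generator of $\schur(\mathrm{SL}_3(\F_2)) = \Cyc_2$. So $\langle c \rangle$ is a direct summand of order $2$. Now map to $\schur(\St(\mathsf A_3, K))$, which is $K_{2\varepsilon}$ by \cite[theorem 1]{vor}. There $c$ becomes trivial \cite[lemma 7]{vor}, and $\delta(a)$ becomes the class of $a^2 - a$ \cite[proof of proposition 1]{vor}. For $a \in \fm$ this is the class of $a$. So the epimorphism from proposition \ref{a2} is injective, and the multiplier is $\Cyc_2 \times \fm / (\fm^2 + 2K)$.
\end{proof}

\section{Infinite Schur multipliers}

\begin{theorem} \label{infinite}
Let $K_0$ be an integral domain and $\Phi \in \{ \mathsf A_2, \mathsf B_2, \mathsf G_2 \}$. Suppose that $\fa_3(K_0) \neq K_0$ if $\Phi = \mathsf A_2$, and that $\fa_1(K_0) \neq K_0$ otherwise. Then $\Ho_2(\St(\Phi, K_0[t]), \Z)$ maps onto an infinite elementary abelian $2$-group.
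\end{theorem}
\begin{proof}
Put $K = K_0[t]$. Let $\alpha, \beta$ be the simple roots and $B = T_0 U$ the Borel subgroup of the simply connected Chevalley group $G$. Choose a maximal ideal of $K_0$ containing the ideal from the statement. Its residue field $k$ has characteristic $2$. Let $M$ be the $k$-vector space with basis $e_{ij}$, $i, j \geq 1$, and put
\[
b \colon K \times K \to M, \qquad b\Bigl( \sum_i r_i t^i, \sum_j s_j t^j \Bigr) = \sum_{i, j \geq 1} \bar r_i\, \bar s_j^{\,2}\, e_{ij} .
\]
This map is biadditive and vanishes if one argument is constant. It is invariant under $T_0(K) = T_0(K_0)$ acting through $(\alpha, \beta)$. Indeed, in $\mathsf A_2$ the values of $\alpha + 2\beta$ are cubes of units, and in the other cases all units map to $1 \in k$.

Let $r, s \colon U(K) \to K$ be the coordinates at $\alpha$ and $\beta$. Then
\[
f(xh, x'h') = b\bigl( r(x), \beta(h)\, s(x') \bigr), \qquad x, x' \in U(K),\ h, h' \in T_0(K),
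\]
is a $2$-cocycle on $B(K)$. We extend its restriction to $U(K)$ to the whole Steinberg group.

Let $F$ be the fraction field of $K_0$. By Soul\'e's theorem \cite{soule} the standard sector $Q$ is a strict fundamental domain for $G(F[t])$ on the Bruhat--Tits building over $F((t^{-1}))$. The stabilizer of $v \in Q$ is generated by $T_0(F)$ and the elements $x_\gamma(a)$ with $\deg a \leq \gamma(v)$. For a cell $\sigma$ of $Q$ let $\Gamma_\sigma$ be its stabilizer in $G(K)$.

Call $\sigma$ interior if it is not contained in $\partial Q$. Then $\Gamma_\sigma \leq B(K)$, and we let $\wh\Gamma_\sigma$ be the central extension of $\Gamma_\sigma$ by $M$ given by $f$. For $\sigma \subseteq \partial Q$ put $\wh\Gamma_\sigma = M \times \Gamma_\sigma$. If an interior cell $\tau$ has a face in $\partial Q$, then $r$ or $s$ takes only constant values on $\Gamma_\tau$, so $f$ vanishes there. Therefore the set-theoretic inclusions $\wh\Gamma_\tau \to \wh\Gamma_\sigma$ for faces $\sigma$ of $\tau$ are homomorphisms. We have obtained a simple complex of groups over $Q$.

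Its local developments coincide with those of the groups $\Gamma_\sigma$, so they embed into the building. In particular, their vertex links are subgraphs of links of the building and have no cycles of length less than $2\pi$. Thus the complex of groups is non-positively curved. Since $Q$ is simply connected, all $\wh\Gamma_\sigma$ embed into their colimit $\wh\Gamma$ by \cite[theorem II.12.28]{bh}. Hence $\wh\Gamma$ is a central extension of $\Gamma = \operatorname{colim} \Gamma_\sigma$ by $M$.

An element of $G(K)$ fixing two points of $Q$ fixes the segment between them, so it has a well-defined image in $\Gamma$. Every element of $U(K)$ fixes the far part of an interior ray. This gives a homomorphism $\varphi \colon U(K) \to \Gamma$, and the pullback of $\wh\Gamma$ along it is given by $f$.

Transport $\varphi$ to the other positive systems by Weyl elements from $G(K_0)$, the stabilizer of the origin. This does not depend on the representatives, since $T_0(K_0)$ fixes $Q$. For a simple root $\gamma$ and $x \in U_\gamma(K)$, the elements $x$ and $n_\gamma$ fix a common far vertex of the wall $\gamma = 0$. So the homomorphisms for adjacent positive systems agree on the intersection of their domains. Together they define $\St(\Phi, K) \to \Gamma$. Pulling back $\wh\Gamma$, we get a homomorphism $\Ho_2(\St(\Phi, K)) \to M$ whose composition with $\Ho_2(U(K)) \to \Ho_2(\St(\Phi, K))$ is the evaluation of $f$.

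It remains to show that this evaluation has infinite image. Fix $N$, and let $V_N \leq U(\Z[t])$ consist of the products of $x_\gamma(a)$ for inner $\gamma$ and $\deg a \leq N \operatorname{ht}(\gamma)$. This group has $O(N)$ generators and contains $c_{ij} = [x_\alpha(t^i), x_\beta(t^j)]$ for $1 \leq i, j \leq N$. Consider the lattice of all $(m_{ij}) \in \Z^{N^2}$ such that $\prod c_{ij}^{m_{ij}} \in [V_N, V_N]$. The quotient by it has $O(N)$ generators, so its image in $\F_2^{N^2}$ has dimension $N^2 - O(N)$.

Every vector of the lattice gives a relation between commutators, and hence a class in $\Ho_2(U(K))$. Since $f$ vanishes whenever one argument comes from $V_N$, its value on this class is $\sum m_{ij} e_{ij}$. Now let $N$ tend to infinity.
\end{proof}

The conditions $\fa_n = K$ pass to all $K$-algebras, and the rings $K_3$, $K_4$ are finite for finitely generated $K$. So theorems \ref{closed}, \ref{split}, and \ref{infinite} give an exact criterion. For a finitely generated domain $K_0$ the groups $\Ho_2(\St(\Phi, K))$ are finite for all finitely generated $K_0$-algebras $K$ if and only if $\fa_3(K_0) = K_0$ for $\Phi = \mathsf A_2$, or $\fa_1(K_0) = K_0$ for $\Phi = \mathsf B_2, \mathsf G_2$.

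No lower bound on residue fields can replace these conditions. Given $q \geq 2$, let $g(x) = \prod_{2 \leq 2^i \leq q} (x^{2^i} - x)$ and
\[
K_0 = \F_2[x_1, x_2, y_1, y_2] / \bigl( y_1 g(x_1) + y_2 g(x_2) - 1 \bigr) .
\]
This is a domain without residue fields of size at most $q$. Its localization at $g(x_1)$ is $\F_2[x_1, x_2, y_2][g(x_1)^{-1}]$, so every unit of $K_0$ is a rational function of $x_1$. By symmetry it is also a rational function of $x_2$, so $K_0^* = 1$. The three groups $\St(\Phi, K_0[t])$ are perfect \cite{stein}, and by theorem \ref{infinite} their Schur multipliers are not finitely generated.

\end{document}
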